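# A short proof of the collar lemma for Θ-positive representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer, Guichard, Labourie, Pozzetti and Wienhard proved that Θ-positive quadruples of flags have cross-ratio greater than 1, and that Θ-positive representations satisfy a collar lemma. We deduce both theorems, in full generality, from one elementary lemma: on the positive unipotent semigroup, a component of the abelianization divided by the corresponding generalized minor is decreasing. The lemma is proved by locating the zero of an affine function of one real variable.

## 1. The theorems and what is new

Let $G$ be a connected semisimple Lie group with finite centre that has a positive structure relative to a set $\Theta$ of simple restricted roots. Let $\mathcal F$ be the corresponding flag manifold. For $\theta\in\Theta$, write $[x,y,z,t]_\theta$ for the cross-ratio of the fundamental weight $\omega_\theta$, and $p_\theta$ for its period. Put $\chi_\theta(A)=e^{\theta(\lambda(A))}$, where $\lambda$ is the Jordan projection. Definitions are recalled in §2.

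For $\eta=\sum_{\theta\in\Theta}n_\theta\omega_\theta$ with real $n_\theta\ge0$, the cross-ratio and period of $\eta$ are $\prod_\theta[\,\cdot\,]_\theta^{n_\theta}$ and $p^\eta=\prod_\theta p_\theta^{n_\theta}$. The integral definition in [BGLPW, §2.4] gives these same products.

**Theorem 1** ([BGLPW, Theorems A and 5.1]). *If $(x,y,z,t)$ is a positive quadruple in $\mathcal F$, then $[x,y,z,t]_\theta>1$ for every $\theta\in\Theta$. Hence its cross-ratio exceeds $1$ for every $\eta\neq0$ as above.*

**Theorem 2** (Collar lemma, [BGLPW, Theorems C and 7.1]). *Let $A\in G$ fix the flags $a^\pm$, and let $B\in G$ fix the flags $b^\pm$. Suppose that*
$$(a^+,\ b^-,\ a^-,\ b^+,\ Ba^+,\ Ab^+)$$
*is positive. Then $A$ and $B$ are $\Theta$-loxodromic, with attracting points $a^+,b^+$ and repelling points $a^-,b^-$, and for every $\theta\in\Theta$,*
$$\frac1{p_\theta(B)}+\frac1{\chi_\theta(A)}<1 .$$
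*More generally, $p^\eta(B)^{-1/n_\theta}+\chi_\theta(A)^{-1}<1$ for every $\eta$ as above with $n_\theta>0$.*

Loxodromy is a hypothesis in [BGLPW]; here it comes out of the proof. The consequence for surfaces, of finite or infinite type, is given in §5.

**Previous work.** Cases of Theorem 1 are due to Labourie [L], Martone–Zhang [MZ], Burger–Iozzi–Labourie–Wienhard [BILW] and Beyrer–Pozzetti [BeP]. Higher rank collar lemmas were proved by Lee–Zhang [LZ] for $\mathrm{PSL}_n(\mathbb R)$, by Burger–Pozzetti [BuP] for $\mathrm{Sp}_{2n}(\mathbb R)$, and in [BeP] for $\mathrm{PO}(p,q)$.

The only general proof I know is that of [BGLPW], on which later work such as [FTWZ] relies. It has four main parts:

1. an integral formula for the cross-ratio in terms of a curvature form (their §2);
2. a theory of photons, photon projections and their cross-ratios (§3 and §4.2);
3. a positivity theorem for Lie brackets, proved using boundary roots (§4.3);
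4. the choice of a good photon for $A$, with separate arguments for its elliptic and unipotent parts (§6).

**What is new.** Lemma 3 below and a short spectral radius estimate replace all four parts. The proof uses no intermediate result of [BGLPW] and no case analysis. Its inputs are standard Lie theory and the foundational facts (F1)–(F3) on positivity, which also underlie the original proof.

**What is borrowed.** The sextuple comes from [LZ], and the final use of the cocycle identity follows [BGLPW]. The lines in the proof of Lemma 3 are affine pieces of the photons of [BGLPW], although none of their theory is needed. For split groups, the maps $\pi_\theta$ below are the additive characters that Huang and Sun [HS] related to simple root lengths.

## 2. Background

### Positivity

Let $\mathfrak a$ be a Cartan subspace, $\Delta\supset\Theta$ the simple restricted roots, and $h_\alpha$ the coroots, so that $\omega_\beta(h_\alpha)=\delta_{\alpha\beta}$. Let $P=LU$ and $P^-$ be the standard opposite parabolic subgroups defined by $\Theta$. Here $L=P\cap P^-$ has simple roots $\Delta\smallsetminus\Theta$, and $U=\exp\mathfrak u$ is the unipotent radical of $P$. For $\theta\in\Theta$, let $\mathfrak u_\theta\subset\mathfrak u$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta\in\theta+\operatorname{span}(\Delta\smallsetminus\Theta)$.

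A *positive structure* consists of nonzero, closed, convex, $L^\circ$-invariant cones $c_\theta\subset\mathfrak u_\theta$, for $\theta\in\Theta$, with $c_\theta\cap-c_\theta=\{0\}$. Let $N^{\ge}\subset U$ be the semigroup generated by the sets $\exp c_\theta$, and let $N$ be its interior. We quote the following facts. They hold for every choice of the cones.

**(F1)** [GW, §§2–3, in particular Theorem 3.13, and Proposition 5.1]. The group $P^-$ is conjugate to $P$. For $\theta\in\Theta$, the space $\mathfrak g_\theta$ is a line, spanned by some $E_\theta\in c_\theta$. The group $L^\circ$ acts irreducibly on $\mathfrak u_\theta$ and transitively on the nonempty interior $\mathring c_\theta$.

Let $\infty$ and $o$ be the points of $\mathcal F=G/P$ with stabilizers $P$ and $P^-$. A pair of flags is *transverse* if it is a $G$-translate of $(\infty,o)$.

**(F2)** [GW, Theorems 1.3 and 1.4]. The closure of $N$ is $N^\ge$, and $N^{\ge}N\subset N$. The set $N$ is a connected component of
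$$U^*=\{u\in U: uo\text{ is transverse to }o\}.$$

A quadruple is *positive* if, for some choice of the cones, it is a $G$-translate of $(o,uo,\infty,w^{-1}o)$ with $u,w\in N$. In other words, its second and fourth points lie in opposite diamonds. A longer tuple is positive if all its ordered subquadruples are.

**(F3)** [GLW, §§2–3]. The points of a positive quadruple are pairwise transverse. Positivity is preserved by cyclic permutation and by reversal.

Permuting cyclically and translating by $w$, we see that every positive quadruple is a $G$-translate of
$$(wuo,\ \infty,\ o,\ wo),\qquad u,w\in N, \tag{1}$$
for some choice of the cones.

### Cross-ratios

All our statements depend only on $\operatorname{Ad}G$. We may therefore assume that every finite-dimensional $\mathfrak g$-module is a $G$-module.

For $\theta\in\Theta$, let $V_\theta$ be the irreducible real module with highest restricted weight $\omega_\theta$ and one-dimensional highest weight space $\mathbb Rv_\theta$. Its standard construction is recalled in the appendix. Let $\ell_\theta\in V_\theta^*$ equal $1$ on $v_\theta$ and vanish on the other weight spaces. The line $\mathbb Rv_\theta$ is $P$-invariant and the line $\mathbb R\ell_\theta$ is $P^-$-invariant.

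A flag $x=g\infty$ thus determines a vector $gv_\theta$, and a flag $y=ho$ determines a form $\ell_\theta\circ h^{-1}$, each up to scale. Write $\langle x,y\rangle_\theta$ for their pairing. Then
$$x,y\text{ are transverse}\iff\langle x,y\rangle_\theta\ne0\text{ for all }\theta\in\Theta. \tag{2}$$
Indeed, by the Bruhat decomposition we may take $(x,y)=(\sigma\infty,o)$ with $\sigma$ in the Weyl group. The right side says that $\sigma$ fixes $\omega_\theta$ for all $\theta\in\Theta$. So both sides say that $\sigma$ lies in the Weyl group of $L$.

The cross-ratio is the $G$-invariant function
$$[x,y,z,t]_\theta=\frac{\langle x,z\rangle_\theta\,\langle y,t\rangle_\theta}{\langle y,z\rangle_\theta\,\langle x,t\rangle_\theta}.$$
It is a multiplicative cocycle in its first two arguments, and also in its last two.

Let $B$ be $\Theta$-loxodromic, that is, have an attracting flag $b^+$ and a repelling flag $b^-$. For $y$ transverse to both, the period of $B$ is
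$$p_\theta(B):=[b^+,b^-,y,By]_\theta=[By,y,b^-,b^+]_\theta. \tag{3}$$
To check the equality, let $\mu_\pm$ be the eigenvalue of $B$ on the vector of $b^\pm$. The form of $b^\mp$ is an eigenform that does not vanish on this vector, so composition with $B$ multiplies it by $\mu_\pm$. Both expressions therefore equal $\mu_+/\mu_-$.

## 3. The monotonicity lemma

Fix a choice of cones. For $X,Y\in\mathfrak u_\theta$, write $X\preceq Y$ if $Y-X\in c_\theta$. We use two functions on $U$.

**The abelianization.** Let $\pi_\theta(u)$ be the $\mathfrak u_\theta$-component of $\log u$ in the root space decomposition. Since $[\mathfrak u,\mathfrak u]$ has no such component,
$$\pi_\theta(wu)=\pi_\theta(w)+\pi_\theta(u).$$
The map $\pi_\theta$ is $L$-equivariant and open. Hence $\pi_\theta(N^\ge)=c_\theta$ and $\pi_\theta(N)\subset\mathring c_\theta$.

**The minor.** Let $e_\theta\in V_\theta$ be a vector representing the flag $o$, and put $f_\theta(u)=\ell_\theta(ue_\theta)$. By (2), $U^*$ is the set where none of the $f_\theta$ vanishes. Since $N$ is connected, we can choose the sign of $e_\theta$ so that $f_\theta>0$ on $N$. Since $U$ fixes $v_\theta$, the cross-ratio of the quadruple (1) is
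$$[wuo,\infty,o,wo]_\theta=\frac{f_\theta(wu)}{f_\theta(u)}. \tag{4}$$

**Lemma 3.** *For all $\theta\in\Theta$, $u\in N$ and $w\in N^\ge$,*
$$\frac{\pi_\theta(wu)}{f_\theta(wu)}\ \preceq\ \frac{\pi_\theta(u)}{f_\theta(u)}. \tag{5}$$

*Proof.* **Step 1.** Suppose that $w=\exp E$, where $E$ is a positive multiple of an element of $\operatorname{Ad}(L^\circ)E_\alpha$ and $\alpha\in\Theta$.

For $\beta\in\Theta$, the form $\ell_\beta$ is a lowest weight vector of weight $-\omega_\beta$. Under the $\mathfrak{sl}_2$ of the root $\alpha$, it generates a module of dimension $1+\omega_\beta(h_\alpha)=1+\delta_{\alpha\beta}$. Thus $\ell_\alpha\circ E_\alpha^2=0$, and $\ell_\beta\circ E_\alpha=0$ for $\beta\neq\alpha$. The same holds for $E$, because $L$ preserves each line $\mathbb R\ell_\beta$.

Put $u_t=\exp(tE)u$. It follows that there is a real number $s$ such that, for all $t\in\mathbb R$,
$$f_\alpha(u_t)=(1+st)f_\alpha(u),\qquad \pi_\alpha(u_t)=\pi_\alpha(u)+tE,$$
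while $f_\beta(u_t)$ and $\pi_\beta(u_t)$ are constant for $\beta\neq\alpha$. In particular, (5) is an equality if $\theta\ne\alpha$.

Now let $\theta=\alpha$. On the interval $I=\{t:1+st>0\}$, none of the $f_\beta(u_t)$ vanishes. So $u_t$ stays in the component $N$ of $U^*$, and
$$\pi_\alpha(u)+tE\in c_\alpha\qquad\text{for all }t\in I.$$
If $s\le0$, we could divide by $|t|$ and let $t\to-\infty$ to get $-E\in c_\alpha$, which is false. So $s>0$. Letting $t\to-1/s$ gives $E\preceq s\,\pi_\alpha(u)$. Therefore
$$\pi_\alpha(wu)=\pi_\alpha(u)+E\ \preceq\ (1+s)\,\pi_\alpha(u)=\frac{f_\alpha(wu)}{f_\alpha(u)}\,\pi_\alpha(u),$$
which is (5).

**Step 2.** Let $S$ be the set of $w\in N^\ge$ that satisfy (5) for all $u\in N$. By (F2), $S$ is a closed semigroup. By the Lie product formula,
$$K=\{X\in\mathfrak u:\exp(tX)\in S\text{ for all }t\ge0\}$$
is a closed convex cone. By Step 1, $K$ contains the convex cone $c'_\alpha\subset c_\alpha$ generated by $\operatorname{Ad}(L^\circ)E_\alpha$, for each $\alpha\in\Theta$.

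By the irreducibility in (F1), $c'_\alpha$ spans $\mathfrak u_\alpha$, so it meets $\mathring c_\alpha$. By transitivity it contains $\mathring c_\alpha$. Hence $K$ contains every $c_\alpha$, and $S=N^\ge$. ∎

*Example.* In $\mathrm{SL}_3(\mathbb R)$ we have $\pi_1=u_{12}$, $f_1=u_{13}$ and $f_2=u_{12}u_{23}-u_{13}$. Step 1 says that $\frac{u_{12}+t}{u_{13}+tu_{23}}\le\frac{u_{12}}{u_{13}}$ for $t>0$, which amounts to $f_2(u)\ge0$.

## 4. Proofs of the theorems

**Proof of Theorem 1.** Put the quadruple in the form (1), and let $R$ be its $\theta$-cross-ratio. By (4) and Lemma 3,
$$\pi_\theta(w)+\pi_\theta(u)\ \preceq\ R\,\pi_\theta(u). \tag{6}$$
If $R\le1$, this gives $\pi_\theta(w)\preceq0$. That is impossible, since $\pi_\theta(w)\in\mathring c_\theta$. ∎

The same inequality (6) controls eigenvalues.

**Proposition 4.** *Suppose that $A\in G$ fixes $a^+$ and $a^-$, and that $(Ax,a^+,a^-,x)$ is positive. Then $A$ is $\Theta$-loxodromic, with attracting point $a^+$ and repelling point $a^-$, and for every $\theta\in\Theta$,*
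$$\frac1{\chi_\theta(A)}\ \le\ 1-\frac1{[Ax,a^+,a^-,x]_\theta}.$$

*Proof.* After conjugation, the quadruple has the form (1). Then $A\in L$ and $Awo=wuo$. Since $U\cap P^-$ is trivial, $AwA^{-1}=wu$.

Conjugation by $A$ preserves $U^*$ and sends $w\in N$ to $wu\in N$. It therefore preserves the component $N$ and its closure $N^\ge$. Consequently $T=\operatorname{Ad}(A)|_{\mathfrak u_\theta}$ satisfies $Tc_\theta=c_\theta$.

Let $X=\pi_\theta(w)\in\mathring c_\theta$, and let $R>1$ be the $\theta$-cross-ratio of the quadruple. We have $TX=X+\pi_\theta(u)$, so (6) reads $TX\preceq R(TX-X)$. Equivalently,
$$T^{-1}X\ \preceq\ (1-1/R)\,X.$$
We now use the usual Perron–Frobenius estimate. The formula $\|Y\|=\inf\{r>0:-rX\preceq Y\preceq rX\}$ defines a norm on $\mathfrak u_\theta$. Since $T^{-1}$ preserves $\preceq$, its operator norm is at most $1-1/R$. The moduli of its eigenvalues satisfy the same bound.

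The hyperbolic part of $A\in L$ is conjugate in $L$ to $\exp H$, for some $H\in\mathfrak a$ with $\alpha(H)\ge0$ for all $\alpha\in\Delta\smallsetminus\Theta$. As $\mathfrak g_\theta\subset\mathfrak u_\theta$, the number $e^{-\theta(H)}$ is the modulus of an eigenvalue of $T^{-1}$. Thus
$$e^{-\theta(H)}\le1-1/R<1 .$$
This applies to every $\theta\in\Theta$. So $H$ is dominant, which means that $H=\lambda(A)$, and the displayed inequality is the one claimed. Finally, every root occurring in $\mathfrak u$ is positive on $H$, so $\infty$ is attracting and $o$ is repelling for $A$. ∎

**Proof of Theorem 2.** By (F3), the quadruples $(Ab^+,a^+,a^-,b^+)$ and $(Ba^+,b^+,b^-,a^+)$ are positive. Proposition 4 gives the assertions on loxodromy.

By (3) with $y=a^+$ and the cocycle identities,
$$p_\theta(B)=[Ba^+,Ab^+,b^-,b^+]_\theta\cdot[Ab^+,a^+,b^-,a^-]_\theta\cdot[Ab^+,a^+,a^-,b^+]_\theta .$$
Each of these three quadruples is a cyclic permutation of a subquadruple of the sextuple. So each factor exceeds $1$, by Theorem 1. If $R$ is the last factor, then $p_\theta(B)>R>1$. Proposition 4 with $x=b^+$ gives
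$$\frac1{\chi_\theta(A)}\ \le\ 1-\frac1R\ <\ 1-\frac1{p_\theta(B)}.$$

We have also shown that $p_\alpha(B)>1$ for every $\alpha\in\Theta$. Hence $p^\eta(B)^{1/n_\theta}\ge p_\theta(B)$, which gives the inequality for $\eta$. ∎

## 5. Surface groups

For completeness we recall the passage to representations, following [BGLPW, §§8–9].

Let $\Sigma$ be a connected oriented surface with nonabelian fundamental group, not necessarily of finite type. The endpoints $\gamma^\pm$ of the nontrivial non-peripheral elements of $\pi_1\Sigma$ form a cyclically ordered set $\Lambda$. The order of finitely many endpoints is read in any compact incompressible subsurface carrying the corresponding elements.

A representation $\rho:\pi_1\Sigma\to G$ is *$\Theta$-positive* if some equivariant map $\zeta:\Lambda\to\mathcal F$ sends cyclically ordered tuples to positive tuples. Two free homotopy classes *intersect geometrically* if they have representatives $\gamma,\delta$ whose pairs of endpoints are linked.

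**Corollary 5.** *If $\rho$ is $\Theta$-positive and $\gamma,\delta$ intersect geometrically, then for all $\theta\in\Theta$,*
$$\frac1{p_\theta(\rho(\delta))}+\frac1{\chi_\theta(\rho(\gamma))}<1 .$$

*Proof.* Both terms are invariant under conjugation, so we may assume that the endpoints are linked. In a closed surface group, [LZ, Lemma 2.2], applied to $\gamma$, $\delta$ and $\gamma\delta\gamma^{-1}$, shows that
$$(\gamma^+,\delta^-,\gamma^-,\delta^+,\delta\gamma^+,\gamma\delta^+)$$
is cyclically ordered, up to reversal. If $\Sigma$ is not closed, apply this in the double of a compact incompressible subsurface carrying $\gamma$ and $\delta$. Now apply $\zeta$ and Theorem 2, with $A=\rho(\gamma)$ and $B=\rho(\delta)$. ∎

The further consequences in [BGLPW], namely closedness of the set of positive representations and the transfer to real closed fields, follow from these statements as they do there.

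## Appendix: the modules $V_\theta$

These modules are needed already to define the cross-ratios. Their existence is standard; see also [BGLPW, Appendix B].

Write the centralizer of $\mathfrak a$ as $\mathfrak m\oplus\mathfrak a$ with $\mathfrak m$ compact, and let $\mathfrak t\subset\mathfrak m$ be maximal abelian. Order the roots of $\mathfrak g_{\mathbb C}$ relative to $\mathfrak a\oplus\mathfrak t$ compatibly with $\Delta$. The nonzero restrictions to $\mathfrak a$ of the simple roots are then exactly the elements of $\Delta$.

Since $\dim\mathfrak g_\theta=1$, only one root restricts to $\theta$. It is therefore simple, and it vanishes on $\mathfrak t$ because a compact torus acts trivially on a real line. Its fundamental weight is thus $\omega_\theta$, extended by zero on $\mathfrak t$.

Let $v_\theta$ be a highest weight vector in the corresponding complex module. It is a highest weight vector of weight zero for $\mathfrak m$, so $\mathfrak mv_\theta=0$. Hence the minimal parabolic subalgebra of $\mathfrak g$ preserves $\mathbb Rv_\theta$. By the Poincaré–Birkhoff–Witt theorem, the real $\mathfrak g$-module $V_\theta$ generated by $v_\theta$ has highest weight space $\mathbb Rv_\theta$. By complete reducibility it is irreducible.
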